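\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prp}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{theoremi}{Theorem}
\renewcommand{\thetheoremi}{\Alph{theoremi}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\M}{\mathcal M}
\newcommand{\Q}{\mathcal Q}
\newcommand{\cX}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\OCA}{\mathsf{OCA}}
\newcommand{\MA}{\mathsf{MA}_{\aleph_1}}
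\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\ncwep}{\mathsf{ncwEP}}
\newcommand{\cstar}{$\mathrm{C}^*$}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\rs}{{\restriction}}
\newcommand{\tr}{\rightsquigarrow}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ad}{Ad}

\title[The $\ncwep$ without Martin's Axiom]{The noncommutative weak Extension Principle without Martin's Axiom}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Vignati and Yilmaz derived the noncommutative weak Extension Principle from the Open Colouring Axiom and Martin's Axiom. We prove it from the Open Colouring Axiom alone, and with a stronger conclusion: the decomposition it provides is unique, and the trivial summand has a strictly continuous lifting. In particular, the Open Colouring Axiom implies that all isomorphisms between coronas of separable $\mathrm C^*$-algebras are Borel. Further, we classify in $\mathsf{ZFC}$ the Borel $^*$-homomorphisms between coronas in terms of maps between the underlying algebras which are $^*$-homomorphisms at infinity.
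\end{abstract}
\maketitle

\section{Introduction}

Let $A$ be a separable nonunital \cstar-algebra, with multiplier algebra $\M(A)$ and corona $\Q(A)=\M(A)/A$. We write $\pi$ for the quotient map onto any corona. The unit ball $\M(A)_{\le1}$ is Polish in the strict topology, and a $^*$-homomorphism $\Phi\colon\Q(A)\to\Q(B)$ is called \emph{Borel} if
\[
\Gamma_\Phi=\{(x,y)\in\M(A)_{\le1}\times\M(B)_{\le1}\mid\Phi(\pi(x))=\pi(y)\}
\]
is a Borel set.

Under the Continuum Hypothesis, $\ell_\infty/c_0$ and the Calkin algebra $\Q(H)$ have automorphisms which are not Borel (\cite{Ru}, \cite{PW}). Even in $\ZFC$ there are non-Borel $^*$-homomorphisms, such as limits along nonprincipal ultrafilters, but these have large kernels. Extending Farah's weak Extension Principle (\cite{FaAQ}, \cite{VY1}), Vignati and Yilmaz formulated in \cite{VY} the assertion that a large kernel is the only obstruction.

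\begin{definition}[\cite{VY}]\label{def:wep}
An ideal of $\Q(A)$ is \emph{nonmeagre} if, for every good approximate identity $(e_n)$ of $A$ and every partition of $\N$ into consecutive finite intervals $I_n$, it contains $\pi(\sum_{n\in L}(e_{\max I_n}-e_{\min I_n-1}))$ for some infinite $L$.

The \emph{noncommutative weak Extension Principle}, $\ncwep$, asserts that for all separable nonunital $A$ and $B$ and every $^*$-homomorphism $\Phi\colon\Q(A)\to\Q(B)$ there is a projection $p\in\Q(B)$ such that
\begin{enumerate}[label=(\roman*)]
\item $p$ commutes with the range of $\Phi$,
\item the kernel of $\Phi_{1-p}=(1-p)\Phi$ is nonmeagre, and
\item $\Phi_p=p\Phi$ is Borel.
\end{enumerate}
\end{definition}

Good approximate identities are defined in \cite[Definition~2.5]{VY}. We only use that they exist, and that they consist of positive contractions with $e_{n+1}e_n=e_n$.

The main theorem of \cite{VY} derives the $\ncwep$ from Todor\v cevi\'c's Open Colouring Axiom $\OCA$ together with Martin's Axiom $\MA$. The latter enters through the lifting theorems of \cite{MV} and \cite{DV}. It is also assumed in Vignati's theorem that isomorphisms between coronas are Borel \cite{Vi}, and in the recent applications in \cite{AFT}. It was known that $\OCA$ suffices for the Calkin algebra (\cite{FaCalkin}, \cite{Va}) and for $\cP(\N)/\mathrm{Fin}$ (\cite{DFV}; see also \cite{FaBiba}). We show that it always does.

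\begin{theoremi}\label{thm:A}
Assume $\OCA$. Then the $\ncwep$ holds. Moreover, for every $\Phi$ exactly one projection $p\le\Phi(1)$ satisfies \textup{(i)--(iii)}, and $\Phi_p$ has a strictly continuous lifting $\M(A)_{\le1}\to\M(B)_{\le1}$.
\end{theoremi}

The hypothesis is strictly weaker than that of \cite{VY}, since $\OCA$ is consistent with the failure of $\MA$ \cite{FaTowers}. It cannot be replaced by $\MA$, which is consistent with the existence of nontrivial automorphisms of $\cP(\N)/\mathrm{Fin}$ \cite{Ve}. Theorem~\ref{thm:A} also removes Martin's Axiom from Vignati's theorem (Corollary~\ref{cor:iso}) and, by \cite[Remark~2.9]{VY}, from the commutative weak Extension Principle.

One would like to go further, and have $\Phi_p$ \emph{algebraically trivial}. By this we mean that it lifts to a $^*$-homomorphism on $\overline{a\M(A)a}$ for some positive $a$ with $1-a\in A$. In this generality there is no hope: Alekseev, Farah and Thom \cite{AFT}, using an example of Johnson \cite{Jo}, found in $\ZFC$ an automorphism of a corona which is not algebraically trivial, and they suggested that the notion of triviality should be revised. The following definition captures exactly how much algebra survives.

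\begin{definition}
A sequence in $A$ is \emph{escaping} if it converges strictly to $0$. Let $A^\perp\subseteq\ell_\infty(A)/c_0(A)$ be the \cstar-algebra of classes of escaping sequences. A norm-continuous map $\theta\colon A\to B$ is a \emph{tail morphism} if $(a_n)\mapsto(\theta(a_n))$ preserves escaping sequences and induces a $^*$-homomorphism $\theta^\perp\colon A^\perp\to B^\perp$.
\end{definition}

Tail morphisms resemble the asymptotic morphisms of Connes and Higson, and the asymptotically algebraic liftings used for reduced products in \cite{MV} and \cite{Vi}. Each one induces a $^*$-homomorphism $\Phi_\theta\colon\Q(A)\to\Q(B)$, lifted on the unit ball by
\[
x\mapsto\sum_j\theta(t_jxt_j-t_{j+1}xt_{j+1}),
\]
where $t_j=1-e_{l_j}$ and $(l_j)$ grows fast enough. The next theorem needs no additional axioms.

\begin{theoremi}\label{thm:B}
Let $A$ and $B$ be separable nonunital \cstar-algebras. For a $^*$-homomorphism $\Phi\colon\Q(A)\to\Q(B)$ the following are equivalent:
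\begin{enumerate}
\item $\Phi$ is Borel;
\item $\Phi$ has a strictly continuous lifting $\M(A)_{\le1}\to\M(B)_{\le1}$;
\item $\Phi=\Phi_\theta$ for a tail morphism $\theta$.
\end{enumerate}
Moreover, $\Phi_\theta=\Phi_{\eta}$ if and only if $\theta^\perp=\eta^\perp$.
\end{theoremi}

Algebraic triviality thus becomes a perturbation problem for a single map $A\to B$. We solve it for nuclear $A$ and $B=\mathcal K(H)$, extending Vaccaro's description of the endomorphisms of the Calkin algebra \cite{Va}. This step uses the Ulam stability theorem of Roydor's recent preprint \cite{Ro}, on which nothing else in the paper depends.

\begin{theoremi}\label{thm:C}
Let $A$ be separable, nonunital and nuclear. Every Borel $^*$-homomorphism $\Q(A)\to\Q(H)$ is algebraically trivial. Hence, under $\OCA$, the $\ncwep$ holds for maps $\Q(A)\to\Q(H)$ with an algebraically trivial summand $\Phi_p$, and if $A$ is also stable then all such maps are algebraically trivial.
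\end{theoremi}

The proof in \cite{VY} first finds $p$ and then studies $\Phi_p$. We construct $\theta$ first, as a \emph{germ at infinity} of $\Phi$, and read off both $p$ and the lifting from it. In \S\ref{S.Germs} we show in $\ZFC$ that a germ yields the desired decomposition. In \S\ref{S.Proof} we obtain a germ from $\OCA$. The local part of that argument adapts the colourings and stabilisers of \cite{Ve}, \cite{FaAQ}, \cite{FaCalkin} and \cite{MV}, and the uniformisation adapts ideas of \cite{Mo}, \cite{DFV} and \cite{DV}. No earlier lifting theorem is used. Theorems~\ref{thm:B} and~\ref{thm:C} are proved in \S\ref{S.Trivial}, which ends with what remains open.

\section{Germs and tail morphisms}\label{S.Germs}

\begin{notation}
Fix separable nonunital $A$ and $B$, with good approximate identities $(e_n)$ and $(f_n)$, and let $e_{-1}=0$. We write $a_n\approx b_n$ if $\norm{a_n-b_n}\to0$, and $a_T=\sum_{n\in T}a_n$ when this sum converges strictly. For $m<n$ let
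\[
A[m,n]=\{a\in A\mid e_ma=ae_m=0,\ e_na=ae_n=a\}.
\]
If $n\le m'$, then $A[m,n]$ and $A[m',n']$ are orthogonal.
\end{notation}

We freely use the following facts. Multiplication is jointly strictly continuous on bounded sets, and the norm is strictly lower semicontinuous. Strictly Cauchy sequences are bounded and converge. Finally, $\norm{\pi(y)}=\lim_k\norm{(1-f_k)y}$ is a Borel function of $y\in\M(B)$.

\begin{lemma}\label{lem:blocks}
Let $(a^i_n)_n$, for $i<d$, be escaping sequences in $A$.
\begin{enumerate}
\item There are $m_n<k_n$ with $m_n\to\infty$, and $\tilde a^i_n\in A[m_n,k_n]$, such that $\norm{\tilde a_n^i}\le\norm{a_n^i}$ and $\tilde a^i_n\approx a^i_n$.
\item Every infinite set has an infinite subset $L$ such that the sums $a^i_T$, for $T\subseteq L$, exist and are uniformly bounded, and for infinite $T\subseteq L$
\[
\norm{\pi(a^i_T)}=\limsup_{n\in T}\norm{a_n^i}\quad\text{and}\quad\pi(a^i_Ta^{i'}_T)=\pi\Big(\sum_{n\in T}a_n^ia_n^{i'}\Big).
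\]
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\tilde a^i_n=h_na^i_nh_n$, where $h_n=e_{k_n-1}-e_{m_n+1}$, the numbers $m_n$ tend to infinity slowly, and $k_n$ is large. This gives (1). For (2), choose $L$ such that the intervals $[m_n,k_n]$, for $n\in L$, are disjoint and $\sum_{n\in L}\norm{a^i_n-\tilde a^i_n}<\infty$. The assertions hold for the $\tilde a_n^i$ by orthogonality, and the corrections are absolutely convergent series in $A$.
\end{proof}

\begin{definition}\label{def:germ}
Let $\Phi\colon\Q(A)\to\Q(B)$ be a $^*$-homomorphism. For sequences $(a_n)$ in $A$ and $(b_n)$ in $B$, write $(a_n)\tr(b_n)$ if every infinite set of indices has an infinite subset $L$ such that, for all $T\subseteq L$, the sums $a_T$ and $b_T$ exist and $\Phi(\pi(a_T))=\pi(b_T)$.

A \emph{germ} of $\Phi$ is a norm-continuous map $\theta\colon A\to B$ such that $(a_n)\tr(\theta(a_n))$ for every escaping $(a_n)$.
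\end{definition}

If $(a_n)\tr(b_n)$, then both sequences are escaping. The relation does not depend on the enumeration of the indices, so we allow any countably infinite index set.

\begin{lemma}\label{lem:rules}
Suppose that $(a_n)\tr(b_n)$ and $(a_n')\tr(b_n')$.
\begin{enumerate}
\item $\limsup\norm{b_n}\le\limsup\norm{a_n}$.
\item The relation persists if either sequence is replaced by a $\approx$-equivalent one.
\item $(a_n^*)\tr(b_n^*)$, $(a_na_n')\tr(b_nb_n')$, and $(a_n+\lambda_na_n')\tr(b_n+\lambda_nb_n')$ for bounded scalars $\lambda_n$.
\item If $a_n\approx a_n'$ then $b_n\approx b_n'$.
\item If $\Phi(\pi(x))=\pi(y)$, then $(xa_n)\tr(yb_n)$ and $(a_nx)\tr(b_ny)$.
\end{enumerate}
In particular, a germ $\theta$ is a tail morphism, and $\theta^\perp$ is determined by $\Phi$.
\end{lemma}
\begin{proof}
For (1), pass to a subsequence along which $\norm{b_n}$ tends to its upper limit, and use Lemma~\ref{lem:blocks}(2) and the contractivity of $\Phi$. For (2), pass to a subsequence along which the errors are summable. In (3), products are handled by Lemma~\ref{lem:blocks}(2), and by (2) we may take the scalars to be constant. Item (4) follows from (1) and (3), and (5) is immediate.
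\end{proof}

\begin{lemma}\label{lem:kernel}
The kernel of $\Phi$ is nonmeagre if and only if the zero map is a germ of $\Phi$.
\end{lemma}
\begin{proof}
The elements summed in Definition~\ref{def:wep} form an escaping sequence, which gives one implication. Conversely, let the kernel be nonmeagre and let $(a_n)$ be escaping. After passing to a subsequence and perturbing, we may assume that $a_n\in A[m_n,k_n]$ and $(m_n,k_n]\subseteq I_n$, where $(I_n)$ is a partition of $\N$ into consecutive intervals. There is an infinite $L$ such that $q=\sum_{n\in L}(e_{\max I_n}-e_{\min I_n-1})$ lies in $\ker\Phi\pi$. Since $qa_T=a_T$ for $T\subseteq L$, so does every such $a_T$.
\end{proof}

\begin{prp}\label{prop:induced}
To each tail morphism $\theta\colon A\to B$ one can associate a $^*$-homomorphism $\Phi_\theta\colon\Q(A)\to\Q(B)$ with the following properties.
\begin{enumerate}
\item $\Phi_\theta$ has a strictly continuous lifting $\M(A)_{\le1}\to\M(B)_{\le1}$. In particular it is Borel.
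\item $\theta$ is a germ of $\Phi_\theta$.
\item If $\theta$ is a germ of $\Phi$, then $p=\Phi_\theta(1)$ commutes with the range of $\Phi$, $\Phi_p=\Phi_\theta$, and $\Phi_{1-p}$ has nonmeagre kernel.
\item If $\theta$ is a germ of a Borel $^*$-homomorphism $\Phi$, then $\Phi=\Phi_\theta$.
\end{enumerate}
\end{prp}
\begin{proof}
For a sequence $z=(z_j)$ in $A$, put $z_{n,m}=\sum_{n\le j<m}z_j$ and $\theta[z]_{n,m}=\sum_{n\le j<m}\theta(z_j)$. Call $z$ \emph{admissible} if $\sum_jz_j$ converges strictly and
\[
\lim_n\sup_{m>n}\norm{\theta(z_{n,m})-\theta[z]_{n,m}}=0.
\]
In this case $(z_{n,m(n)})_n$ is escaping for any choice of $m(n)>n$, so $\sum_j\theta(z_j)$ converges strictly. We call its sum the \emph{image} of $z$.

We first produce admissible sequences. Fix a strictly positive contraction $h\in A$ and put $|a|=\norm{ha}+\norm{ah}$; do the same in $B$. These norms induce the strict topologies on bounded sets. Fix $R>0$. As $\theta$ is a tail morphism, there are $\delta_j\searrow0$ such that
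\[
\norm{\theta(a+a')-\theta(a)-\theta(a')}\le2^{-j},\qquad|\theta(a)|\le2^{-j},\qquad\norm{\theta(a)}\le R+1
\]
whenever $\norm a,\norm{a'}\le R$ and $|a|,|a'|\le\delta_j$. Suppose that $\norm{z_{n,m}}\le R$ and $|z_{n,m}|\le\delta_n$ for all $n<m$. Applying the first inequality to $z_j$ and $z_{j+1,m}$ and summing over $j$, we get
\begin{equation}\label{eq:telescope}
\norm{\theta(z_{n,m})-\theta[z]_{n,m}}\le2^{1-n},
\end{equation}
so $z$ is admissible. This applies in two situations.
\begin{enumerate}[label=(\alph*)]
\item Let $t_j=1-e_{l_j}$, where $l_j$ is increasing and $\norm{ht_j}\le\delta_j/2R$. For $x\in\M(A)$ with $\norm x\le R/2$, take $z_j=t_jxt_j-t_{j+1}xt_{j+1}$. The sum is $t_0xt_0\in x+A$.
\item Let $(a_n)$ be escaping. Take $L$ as in Lemma~\ref{lem:blocks}(2), let $R$ bound the sums $a_T$, and thin out $L$ so that $|a_n|$ decreases fast enough along it. Then $(a_n)_{n\in T}$ is admissible for every infinite $T\subseteq L$.
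\end{enumerate}

For $x\in\M(A)$ and $y\in\M(B)$, write $x\sim y$ if $y\theta(a_n)\approx\theta(xa_n)$ and $\theta(a_n)y\approx\theta(a_nx)$ for all escaping $(a_n)$. Such pairs form a unital $^*$-subalgebra of $\M(A)\oplus\M(B)$ containing $A\oplus B$.

\begin{claim}\label{cl:1}
If $z$ is admissible, with sum $x$ and image $y$, then $x\sim y$.
\end{claim}
\begin{proof}
Let $(a_k)$ be escaping. Choose $n=n(k)\to\infty$ so slowly that $z_{0,n}a_k\approx0$ and $\theta[z]_{0,n}\theta(a_k)\approx0$. Then choose $m=m(k)>n(k)$ so large that $z_{0,m}a_k\approx xa_k$ and $\theta[z]_{0,m}\theta(a_k)\approx y\theta(a_k)$. We get
\[
y\theta(a_k)\approx\theta[z]_{n,m}\theta(a_k)\approx\theta(z_{n,m})\theta(a_k)\approx\theta(z_{n,m}a_k)\approx\theta(xa_k).
\]
The other side is symmetric.
\end{proof}

\begin{claim}\label{cl:2}
Let $z,z'$ be admissible, with sums $x,x'$ and images $y,y'$, and let $w\sim v$. If $\pi(wx)=\pi(x')$ then $\pi(vy)=\pi(y')$. If $\pi(xw)=\pi(x')$ then $\pi(yv)=\pi(y')$.
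\end{claim}
\begin{proof}
By symmetry we only prove the first assertion. The elements $c_n=w(x-z_{0,n})-(x'-z'_{0,n})$ form an escaping sequence in $A$, and $wz_{n,m}-z'_{n,m}=c_n-c_m$. Considering arbitrary choices of $m(n)>n$, we see that
\[
\eps_n=\sup_{m>n}\norm{v\theta[z]_{n,m}-\theta[z']_{n,m}-\theta(c_n)+\theta(c_m)}
\]
tends to $0$. As $m\to\infty$, the element inside the norm converges strictly to an element of $vy-y'+B$. Hence $\norm{\pi(vy-y')}\le\eps_n$ for all $n$.
\end{proof}

Set $\Phi_\theta(\pi(x))=\pi(y)$ whenever $x$ and $y$ are the sum and the image of an admissible sequence. By (a) and Claim~\ref{cl:2} with $w=v=1$, this defines a function on $\Q(A)$. By Claim~\ref{cl:1}, $w\sim v$ whenever $v$ lifts $\Phi_\theta(\pi(w))$. So Claim~\ref{cl:2} shows that $\Phi_\theta$ is multiplicative and that, with $p=\Phi_\theta(1)$,
\begin{equation}\label{eq:cut}
w\sim v\quad\Longrightarrow\quad\Phi_\theta(\pi(w))=\pi(v)p=p\pi(v).
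\end{equation}
If $r$ lifts $p$ then $1\sim r^*$, so $p=p^*p$ is a projection. Since $\sim$ is a $^*$-algebra, \eqref{eq:cut} now shows that $\Phi_\theta$ is linear and preserves adjoints.

(1): Take $R=2$ in (a), and let $F(x)$ be the image of the sequence associated with $x\in\M(A)_{\le1}$. The map
\[
x\mapsto z_j=(t_j-t_{j+1})xt_j+t_{j+1}x(t_j-t_{j+1})
\]
is strict-to-norm continuous. By \eqref{eq:telescope}, $\norm{\theta[z]_{n,m}}\le5$ and $|\theta[z]_{n,m}|\le5\cdot2^{-n}$, uniformly in $x$. Hence $F$ is a strictly continuous lifting. To make its values contractions, compose it with $y\mapsto y\max(1,y^*y)^{-1/2}$, which is strictly continuous on bounded sets. The set $\Gamma_{\Phi_\theta}=\{(x,y)\mid y-F(x)\in B\}$ is Borel.

(2): This follows from (b).

(3): If $v$ lifts $\Phi(\pi(w))$, then $w\sim v$ by Lemma~\ref{lem:rules}(4) and (5). So \eqref{eq:cut} gives $\Phi_\theta=\Phi p=p\Phi$. As $\theta$ is a germ of both $\Phi$ and $\Phi_\theta$, the zero map is a germ of $\Phi_{1-p}=\Phi-\Phi_\theta$, and Lemma~\ref{lem:kernel} applies.

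(4): Let $q_T=\sum_{n\in T}(e_n-e_{n-1})$. The set
\[
\{T\subseteq\N\mid\Phi_{1-p}(\pi(q_T))=0\}=\{T\subseteq\N\mid(q_T,F(q_T))\in\Gamma_\Phi\}
\]
is a Borel ideal containing the finite sets. By (3), it contains an infinite union of intervals from every interval partition of $\N$. Such an ideal is all of $\cP(\N)$ \cite[\S3.10]{FaAQ}. Therefore $\Phi_{1-p}(1)=0$.
\end{proof}

\section{Proving the \texorpdfstring{$\ncwep$ from $\OCA$}{ncwEP from OCA}}\label{S.Proof}

The axiom $\OCA$ \cite{To} is the following statement. Let $\cX$ be separable and metrisable, and let the unordered pairs from $\cX$ be coloured $0$ and $1$, with colour $0$ open. Then either there is an uncountable $0$-homogeneous set, or $\cX$ is a countable union of $1$-homogeneous sets. In view of Proposition~\ref{prop:induced}, our task is to prove the following.

\begin{theorem}\label{thm:germ}
Assume $\OCA$. Every $^*$-homomorphism $\Phi\colon\Q(A)\to\Q(B)$ has a germ.
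\end{theorem}

We use three classical results, for which see \cite[8.41, 16.1, 18.1]{Ke}. The first is the Kuratowski--Ulam theorem. The second says that, for a Borel subset of a product of Polish spaces, the set of points with meagre section is Borel. The third is the Jankov--von Neumann theorem: analytic sets have $\sigma(\mathbf\Sigma^1_1)$-measurable uniformisations. A $\sigma(\mathbf\Sigma^1_1)$-measurable map stays so when precomposed with a continuous one, and is continuous on a dense $G_\delta$ set.

\begin{notation}\label{not:blocks}
Fix $\Phi$, numbers $m_0<m_1<\cdots$, and finite sets of contractions $X_j\subseteq A[m_j,m_{j+1}]$ containing $0$. Let $X=\prod_jX_j$. For $S\subseteq\N$, let $X_S$ be the compact space of those $x\in X$ which vanish off $S$, and let $x\rs S\in X_S$ agree with $x$ on $S$. Put
\[
\Lambda(x)=\Phi\pi\Big(\sum_jx_j\Big),\qquad\sigma(S)=\Phi\pi\Big(\sum_{j\in S}(e_{m_{j+1}}-e_{m_j})\Big).
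\]
The map $\Lambda$ vanishes on finitely supported elements and is additive on disjointly supported ones, and
\[
\sigma(S)\Lambda(x)=\Lambda(x)\sigma(S)=\Lambda(x\rs S).
\]
Fix contractions $\lambda_x,\sigma_S\in\M(B)$ lifting $\Lambda(x)$ and $\sigma(S)$.

We call $b$ an \emph{$\eps$-lift} of $x$ if $\norm{\pi(b)-\Lambda(x)}\le\eps$. Let $\Gamma^\eps_S$ be the set of pairs $(x,b)\in X_S\times\M(B)_{\le1}$ such that $b$ is an $\eps$-lift of $x$. We say that $S$ is \emph{$\eps$-tame} if $\Gamma_S^0\subseteq R\subseteq\Gamma_S^\eps$ for some analytic $R$, and that $S$ is \emph{tame} if $\Gamma^0_S$ is analytic.
\end{notation}

Being $\eps$-tame passes to subsets and to finite modifications. The union of two disjoint $\eps$-tame sets is $2\eps$-tame, as one sees by adding lifts. A set which is $1/k$-tame for all $k$ is tame.

\begin{lemma}\label{lem:stabilise}
If $S$ is infinite and tame, there are maps $\beta_j\colon X_j\to B$, for $j\in S$, such that $(x_j)_{j\in S}\tr(\beta_j(x_j))_{j\in S}$ for every $x\in X$.
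\end{lemma}
\begin{proof}
Re-indexing, we may assume that $S=\N$. Uniformising $\Gamma^0_\N$ gives a lifting $F\colon X\to\M(B)_{\le1}$ of $\Lambda$ which is continuous on $G=\bigcap_kU_k$, with $U_k$ dense and open. We may take $G$ invariant under finite changes.

We recursively choose $0=n_0<n_1<\cdots$, numbers $l_k$, and $u_k\in X_{J_k}$, where $J_k=[n_k,n_{k+1})$. We require that, whenever $x,x'\in X$ agree with $u_k$ on $J_k$:
\begin{enumerate}[label=(\alph*)]
\item $x\in U_0\cap\dots\cap U_k$;
\item if $x,x'\in G$ agree on $[n_k,\infty)$, then $\norm{(1-f_{l_k})(F(x)-F(x'))}\le2^{-k}$;
\item if $x,x'\in G$ agree on $[0,n_k)$, then $\norm{f_{l_k}(F(x)-F(x'))}\le2^{-k}$.
\end{enumerate}
Suppose $n_k$ is given, and let $s,s'$ range over the finite set $X_{[0,n_k)}$. For $w\in G\cap X_{[n_k,\infty)}$ we have $F(s+w)-F(s'+w)\in B$. So the Polish space of such $w$ is the union, over $l$, of the closed sets
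\[
\{w\mid\forall s,s'\ \norm{(1-f_l)(F(s+w)-F(s'+w))}\le2^{-k}\}.
\]
For some $l=l_k$ this set has an interior point $w$. A long enough initial segment of $w$ serves as $u_k$, by the openness of the $U_i$ and the continuity of $f_{l_k}F$ at the points $s+w$.

Fix $i\in\{0,1\}$. Let $u$ be the sum of the $u_k$ with $k\equiv i\pmod2$, and let $S^i$ be the union of the remaining intervals $J_k$. By (a), $u+z\in G$ for $z\in X_{S^i}$. Hence $D(z)=F(u+z)-F(u)$ is a continuous lifting of $\Lambda$ on $X_{S^i}$. For $j\in S^i$ and $v\in X_j$, regard $v$ as an element of $X_{\{j\}}$ and put $\beta_j(v)=D(v)\in B$.

Let $k\equiv i$, and let $z,v\in X_{S^i}$ be supported in $[0,n_k)$ and $J_{k+1}$ respectively. Then
\[
D(z+v)-D(z)-D(v)=F(u+z+v)-F(u+z)-F(u+v)+F(u)
\]
has norm at most $4\cdot2^{-k}$: estimate its product with $1-f_{l_k}$ by (b), and its product with $f_{l_k}$ by (c). Now let $T\subseteq S^i$ meet each $J_k$ at most once, and let $x\in X$. The differences $D(x\rs(T\cap n))-\sum_{j\in T\cap n}\beta_j(x_j)$ are then the partial sums of an absolutely convergent series in $B$. By continuity of $D$, the series $\sum_{j\in T}\beta_j(x_j)$ converges strictly to a lift of $\Lambda(x\rs T)$. Every infinite set has an infinite subset of this form for $i=0$ or $i=1$, so we are done.
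\end{proof}

We next look for tame sets. Call $T\subseteq\N$ \emph{weakly $\eps$-tame} if there are $\sigma(\mathbf\Sigma^1_1)$-measurable maps $F_k\colon X_T\to\M(B)_{\le1}$, for $k\in\N$, such that each $x\in X_T$ has an $\eps$-lift of the form $F_k(x)$. The colouring below is modelled on that of Veli\v ckovi\'c \cite{Ve}.

\begin{lemma}\label{lem:colour}
Assume $\OCA$. Let $I_t$, for $t\in2^{<\N}$, be pairwise disjoint finite subsets of $\N$, and let $\eps>0$. For all but countably many $g\in2^\N$, the set $S_g=\bigcup_{t\subset g}I_t$ is the disjoint union of two weakly $\eps$-tame sets.
\end{lemma}
\begin{proof}
Let $\cX$ be the set of triples $\xi=(g,T,x)$ with $T\subseteq S_g$ and $x\in X_T$. Identifying $\xi$ with $(g,T,x,\sigma_T,\lambda_x)$ gives $\cX$ a separable metrisable topology. Call $\xi$ and $\xi'=(g',T',x')$ \emph{compatible} if $g\ne g'$ and $x,x'$ agree on $T\cap T'$. This is an open relation, because $S_g\cap S_{g'}$ is finite and locally constant where $g\ne g'$. Put
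\[
W(\xi,\xi')=(\sigma_{T'}-\sigma_T)\lambda_x-(\lambda_{x'}-\lambda_x)\sigma_T.
\]
Give colour $0$ to the compatible pairs for which $W(\xi,\xi')$ or $W(\xi',\xi)$ has norm greater than $\eps$. This colour is open.

Suppose that $\cH$ is uncountable and $0$-homogeneous. By compatibility, there is $z\in X$ with $z\rs T=x$ for all $(g,T,x)\in\cH$. The elements $c_\xi=\lambda_x-\lambda_z\sigma_T$ and $d_\xi=\lambda_x-\sigma_T\lambda_z$ then lie in $B$, and
\[
W(\xi,\xi')=(\sigma_{T'}-\sigma_T)c_\xi-(d_{\xi'}-d_\xi)\sigma_T.
\]
As $B$ is separable, we may shrink $\cH$ so that all $c_\xi$ are within $\eps/6$ of one $c\in B$, and so that the $d_\xi$ and the $\sigma_Tc$ form two sets of diameter at most $\eps/3$. Then $\norm{W(\xi,\xi')}\le\eps$ throughout $\cH$, a contradiction.

By $\OCA$, $\cX=\bigcup_k\cX_k$ with each $\cX_k$ $1$-homogeneous. Let $D_k\subseteq\cX_k$ be countable and dense, and fix $g$ which is not the first coordinate of any element of $\bigcup_kD_k$. Let $(V_l)$ enumerate a base of $(\M(B)_{\le1})^2$.

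We define $0=n_0<n_1<\cdots$ as follows. Given $n_q$, consider the finitely many relatively open sets
\[
\{(g',T',x')\in\cX_k\mid(\sigma_{T'},\lambda_{x'})\in V_l,\ x'\rs[0,n_q)=v\},\qquad k,l\le q,\quad v\in X_{[0,n_q)}.
\]
Choose an element of $D_k$ in each nonempty one. Take $n_{q+1}>n_q$ above the finite set $T'\cap S_g$ for every chosen $(g',T',x')$. Let $T$ be the intersection of $S_g$ with either $\bigcup_{q\text{ even}}[n_q,n_{q+1})$ or $\bigcup_{q\text{ odd}}[n_q,n_{q+1})$. We show that $T$ is weakly $\eps$-tame.

Let $R_k$ be the Borel set of those $(x,b)\in X_T\times\M(B)_{\le1}$ such that every $V_l$ containing $(\sigma_T,b)$ also contains $(\sigma_{T'},\lambda_{x'})$ for some $(g',T',x')\in D_k$ compatible with $(g,T,x)$. Fix $\xi=(g,T,x)\in\cX_k$.

First, $(x,\lambda_x)\in R_k$. Indeed, given $V_l\ni(\sigma_T,\lambda_x)$, take $q\ge k,l$ with $T\cap[n_q,n_{q+1})=\emptyset$. The element chosen for $k$, $l$ and $x\rs[0,n_q)$ satisfies $T\cap T'\subseteq[0,n_q)$, so it is compatible with $\xi$.

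Second, let $(x,b)\in R_k$. There are $\xi_n\in D_k$, compatible with $\xi$, such that $W(\xi,\xi_n)\to(\lambda_x-b)\sigma_T$ strictly. By homogeneity this limit has norm at most $\eps$, so $b\sigma_T$ is an $\eps$-lift of $x$.

It remains to let $F_k(x)=b_k(x)\sigma_T$, where $b_k$ is a $\sigma(\mathbf\Sigma^1_1)$-measurable uniformisation of $R_k$, extended by $0$.
\end{proof}

The next diagonalisation also goes back to \cite{Ve}.

\begin{lemma}\label{lem:split}
If $T$ is weakly $\eps$-tame and $T_n$, for $n\in\N$, are disjoint subsets of $T$, then some $T_n$ is $4\eps$-tame.
\end{lemma}
\begin{proof}
Suppose not, and let $(F_n)$ witness the hypothesis. Put $Z_n=X_{\bigcup_{m\ge n}T_m}$, so that $Z_n=X_{T_n}\times Z_{n+1}$. We construct $x^n\in X_{T_n}$ and nonmeagre $G_\delta$ sets $C_n\subseteq Z_n$, starting with $C_0=Z_0$. Write $\bar x^n=x^0+\dots+x^{n-1}$. We require that $x^n+C_{n+1}\subseteq C_n$ and
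\begin{equation}\label{eq:bad}
\norm{\pi(F_n(\bar x^{n+1}+y)\sigma_{T_n})-\Lambda(x^n)}>\eps\qquad\text{for all }y\in C_{n+1}.
\end{equation}

At stage $n$, the map $H(x,y)=F_n(\bar x^n+x+y)\sigma_{T_n}$ on $X_{T_n}\times Z_{n+1}$ is continuous on a nonmeagre $G_\delta$ set $C\subseteq C_n$. The set $P$ of those $x$ whose section $C_x$ is nonmeagre is Borel and nonmeagre. For $x\in P$ and $b\in\M(B)_{\le1}$ let
\[
E(x,b)=\{y\in C_x\mid\norm{\pi(H(x,y)-b)}>\eps\}.
\]

Assume for a contradiction that $E(x,\lambda_x)$ is meagre for all $x\in P$. The set $R=\{(x,b)\mid x\in P\text{ and }E(x,b)\text{ is meagre}\}$ is Borel, is contained in $\Gamma^{2\eps}_{T_n}$, and contains every $(x,b)\in\Gamma^0_{T_n}$ with $x\in P$. The set $P$ is comeagre in a basic open set. Arguing as for (a) in Lemma~\ref{lem:stabilise}, we find $u\in X_{T_n}$ and a partition $T_n=K\cup U^0\cup U^1$, with $K$ finite, such that
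\[
x^{(i)}=x\rs U^i+u\rs(T_n\setminus U^i)\in P\qquad\text{for all }x\in X_{T_n}\text{ and }i\in\{0,1\}.
\]
Note that $\Lambda(x)=\Lambda(x^{(0)})+\Lambda(x^{(1)})-\Lambda(u)$. Therefore the analytic set
\[
\{(x,b)\mid\exists b_0,b_1\ \ (x^{(0)},b_0),(x^{(1)},b_1)\in R\text{ and }b-b_0-b_1+\lambda_u\in B\}
\]
shows that $T_n$ is $4\eps$-tame, which we assumed to be false.

So we can choose $x^n\in P$ such that the Borel set $E(x^n,\lambda_{x^n})$ contains a nonmeagre $G_\delta$ set $C_{n+1}$. Fix a complete metric on each Polish space $\bar x^m+C_m$ as it is constructed. By separability we may shrink $C_{n+1}$ so that $\bar x^{n+1}+C_{n+1}$ has diameter at most $2^{-n}$ in the metrics with $m\le n$. Then there is $x\in\bigcap_n(\bar x^n+C_n)$. Since $\Lambda(x)\sigma(T_n)=\Lambda(x^n)$, inequality \eqref{eq:bad} shows that no $F_n(x)$ is an $\eps$-lift of $x$. This is a contradiction.
\end{proof}

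\begin{prp}\label{prop:tree}
Assume $\OCA$. If $I_t$, for $t\in2^{<\N}$, are pairwise disjoint finite subsets of $\N$, then $S_h=\bigcup_{t\subset h}I_t$ is tame for some $h\in2^\N$.
\end{prp}
\begin{proof}
For a finite or infinite binary sequence $t$, let $t^{\mathrm{ev}}=(t(0),t(2),\dots)$. The sets $I'_s=\bigcup\{I_t\mid t^{\mathrm{ev}}=s\}$ are finite and pairwise disjoint. By Lemma~\ref{lem:colour} there is $g$ such that, for every $k\ge1$, the set $S'_g=\bigcup_{s\subset g}I'_s$ splits into two weakly $1/k$-tame sets $T_k^0$ and $T_k^1$.

The sets $S_h$ with $h^{\mathrm{ev}}=g$ are contained in $S'_g$ and have pairwise finite intersections. Any countably many of them become disjoint after finite modifications. So, by Lemma~\ref{lem:split}, $S_h\cap T^i_k$ is $4/k$-tame for all but finitely many such $h$. As there are uncountably many $h$ with $h^{\mathrm{ev}}=g$, for one of them $S_h$ is $8/k$-tame for all $k$.
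\end{proof}

We now need to glue local data, and we shall do so twice with one lemma. Its colouring comes from Moore's argument in \cite{Mo}, in the form given to it in \cite{DFV}; compare the uniformisation of partial selectors in \cite{DFV} and \cite{DV}.

Let $\Omega$ be a countable set with a surjection $c\colon\Omega\to\N$, and let $(Y_j,d)$, for $j\in\Omega$, be nonempty separable metric spaces. A family of subsets of $\Omega$ is \emph{separated} if their images under $c$ are pairwise disjoint. Two elements $\beta\in\prod_{j\in S}Y_j$ and $\beta'\in\prod_{j\in S'}Y_j$ \emph{cohere} if $\{j\in S\cap S'\mid d(\beta_j,\beta'_j)>\eps\}$ is finite for all $\eps>0$.

\begin{lemma}\label{lem:uniform}
Assume $\OCA$. Let $\cG$ be a family of subsets of $\Omega$, on each of which $c$ is finite-to-one, such that
\begin{enumerate}
\item[$(\ast)$] for every separated family of finite sets $(I_t)_{t\in2^{<\N}}$, some $S\in\cG$ contains $\bigcup_{t\subset g}I_t$ for some $g\in2^\N$.
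\end{enumerate}
If $\beta^S\in\prod_{j\in S}Y_j$, for $S\in\cG$, pairwise cohere, then some $\beta\in\prod_{j\in\Omega}Y_j$ coheres with all of them.
\end{lemma}
\begin{proof}
Fix $\eps>0$, and let $D_\eps(S,S')=\{j\in S\cap S'\mid d(\beta^S_j,\beta^{S'}_j)>\eps\}$.

\begin{claim}
$\cG$ is a countable union of families on each of which the cardinality of $c[D_\eps(S,S')]$ is bounded.
\end{claim}
\begin{proof}
Let $\cP_n$ be the countable set of those $P\subseteq\Omega$ of size $4^{n+1}$ on which $c$ is injective, and let $\cZ=\cG\times\prod_n(\cP_n\times\{0,1\})$. Topologise $\cG$ by identifying $S$ with $(S,\beta^S)$, where $\beta^S$ is extended to $\Omega$ by fixed default values. Give colour $0$ to the pair formed by $(S,(P_n,i_n)_n)$ and $(S',(P'_n,i'_n)_n)$ if the two sequences differ and, at the first $n$ where they do, $P_n=P_n'\subseteq D_\eps(S,S')$. This colour is open.

Suppose there is an uncountable $0$-homogeneous set. On it the sequences $z=(i_n)$ are distinct, and $P_n$ depends only on $z\rs n$. We thus have an uncountable $Z\subseteq2^\N$, sets $S_z\in\cG$ for $z\in Z$, and sets $P_s\in\cP_{|s|}$ for the finite initial segments $s$ of elements of $Z$. They satisfy $P_{z\wedge z'}\subseteq D_\eps(S_z,S_{z'})$, where $z\wedge z'$ is the longest common initial segment of distinct $z,z'\in Z$.

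Since $\sum_{m\le n}4^m<4^{n+1}$, we can recursively choose points $j(s,t)\in P_s$, for $t\in2^{|s|}$, all with different values of $c$. Apply $(\ast)$ to $I_t=\{j(s,t)\mid|s|=|t|\}$ to obtain $S$ and $g$. For uncountably many $z$, the set $D_{\eps/2}(S_z,S)$ equals the same finite set $E$. Among these we can find $z\neq z'$ with $s=z\wedge z'$ so long that $j=j(s,g\rs|s|)\notin E$. As $j\in S\cap S_z\cap S_{z'}$, the triangle inequality contradicts $j\in D_\eps(S_z,S_{z'})$.

Hence $\cZ=\bigcup_k\cZ_k$ with each $\cZ_k$ $1$-homogeneous. For $\tau\in\prod_{n<k}(\cP_n\times\{0,1\})$, let $\cH_\tau$ consist of those $S$ such that, for every $(P,i)\in\cP_k\times\{0,1\}$, some sequence $\rho$ extending $\tau^\frown(P,i)$ satisfies $(S,\rho)\in\cZ_k$. If $S$ belonged to no $\cH_\tau$, we could recursively build $\rho$ with $(S,\rho)\notin\cZ_k$ for all $k$. So the $\cH_\tau$ cover $\cG$. Finally, if $S,S'\in\cH_\tau$ and $D_\eps(S,S')$ contained some $P\in\cP_k$, then extensions of $\tau^\frown(P,0)$ and $\tau^\frown(P,1)$ would give a pair of colour $0$ in $\cZ_k$. Thus $|c[D_\eps(S,S')]|<4^{k+1}$.
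\end{proof}

Call $\cH\subseteq\cG$ \emph{small} if there is a separated sequence of nonempty finite sets such that no member of $\cH$ contains infinitely many of them. By $(\ast)$, $\cG$ is not small. A countable union of small families $\cH_k$ is small: take a separated sequence whose $n$th term contains a term of the sequence for $\cH_k$, for each $k\le n$. Hence one of the families given by the claim, say $\cH$, is not small.

There is then $m$ such that every finite subset of $\Omega'=\{j\mid c(j)\ge m\}$ is contained in a member of $\cH$. Choose $S_n\in\cH$ such that each $j\in\Omega'$ belongs to all but finitely many $S_n$. Fix a nonprincipal ultrafilter $\mathcal U$ on $\N$, and let
\[
\delta_j(y)=\lim_{n\to\mathcal U}d(y,\beta_j^{S_n})\in[0,\infty]\qquad(j\in\Omega',\ y\in Y_j).
\]
For $S\in\cH$, every finite subset of $\{j\in S\cap\Omega'\mid\delta_j(\beta^S_j)>\eps\}$ is contained in some $D_\eps(S,S_n)$. So this set has finite image under $c$, and is finite. Choose $\gamma_j\in Y_j$ with $\delta_j(\gamma_j)\le\eps$ if possible, and arbitrarily otherwise. For $S\in\cH$ we then have $d(\gamma_j,\beta_j^S)\le2\eps$ for all but finitely many $j\in S$.

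As $\cH$ is not small, every set with infinite image under $c$ meets some member of $\cH$ in an infinite set. By coherence it follows that, for every $S\in\cG$, we have $d(\gamma_j,\beta^S_j)\le3\eps$ for all but finitely many $j\in S$.

Let $\gamma^k$ be obtained in this way for $\eps=2^{-k}$. The set $\{j\mid d(\gamma_j^k,\gamma_j^{k+1})>5\cdot2^{-k}\}$ meets each member of $\cG$ in a finite set, so $c<r_k$ on it for some $r_k$. Take the $r_k$ strictly increasing, and let $\beta_j=\gamma_j^k$ when $r_k\le c(j)<r_{k+1}$, with $\beta_j$ arbitrary when $c(j)<r_0$. For all $k$ and $S\in\cG$ we get $d(\beta_j,\beta_j^S)\le13\cdot2^{-k}$ for all but finitely many $j\in S$.
\end{proof}

\begin{prp}\label{prop:track}
Assume $\OCA$. For every escaping $(a_n)$ in $A$ there is $(b_n)$ in $B$ with $(a_n)\tr(b_n)$.
\end{prp}
\begin{proof}
We first work in the setting of Notation~\ref{not:blocks}. Let $\Omega=\N$, let $c$ be the identity, and let $Y_j=B^{X_j}$ with the maximum norm. Let $\cG$ be the family of tame sets, which satisfies $(\ast)$ by Proposition~\ref{prop:tree}. For $S\in\cG$ take $\beta^S$ as in Lemma~\ref{lem:stabilise}, or arbitrarily if $S$ is finite. These cohere by Lemma~\ref{lem:rules}(4), applied to points $x_j$ at which $\norm{\beta^S_j(x_j)-\beta^{S'}_j(x_j)}$ is maximal. Let $\beta$ be given by Lemma~\ref{lem:uniform}. By $(\ast)$, every infinite set has an infinite tame subset. Hence $(x_j)\tr(\beta_j(x_j))$ for all $x\in X$.

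Now let $(a_n)$ be escaping. By Lemmas~\ref{lem:blocks} and~\ref{lem:rules}, we may assume that $a_n$ is a contraction in $A[l_n,k_n]$, where $l_n\to\infty$. Choose $0=N_0<N_1<\cdots$ such that $k_n\le N_{r+1}$ whenever $l_n<N_r$. For $i\in\{0,1\}$, apply the previous paragraph to
\[
m_j=N_{2j+i},\qquad X_j=\{0\}\cup\{a_n\mid N_{2j+i}\le l_n<N_{2j+i+1}\},
\]
and put $b_n=\beta_j(a_n)$ for the indices $n$ listed in $X_j$. Every infinite set of indices has an infinite subset belonging to a single $i$ and to distinct values of $j$. Therefore $(a_n)\tr(b_n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:germ}]
For each $m$, let $(\omega_{m,i})_{i\in\N}$ be dense in the unit ball of $\bigcup_{n>m}A[m,n]$. Let $\Omega=\N^2$ and $c(m,i)=m$, and let $\cG$ consist of the sets $\Omega_g=\{(m,i)\mid i\le g(m)\}$ for $g\in\N^\N$. The union of a separated family of finite sets is contained in some $\Omega_g$, so $(\ast)$ holds. Each $(\omega_j)_{j\in\Omega_g}$ is escaping, and Proposition~\ref{prop:track} gives $(\omega_j)_{j\in\Omega_g}\tr(b^g_j)_{j\in\Omega_g}$. These families cohere by Lemma~\ref{lem:rules}(4). So Lemma~\ref{lem:uniform} provides $b_j\in B$, for $j\in\Omega$, such that
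\begin{equation}\label{eq:dense}
(\omega_{j_n})\tr(b_{j_n})\qquad\text{whenever }c(j_n)\to\infty.
\end{equation}

For $a\in A_{\le1}$, let $\kappa(a)=\inf_j(\norm{a-\omega_j}+2^{-c(j)})$. This function is continuous and vanishes only at $0$. By Lemma~\ref{lem:blocks}(1), it tends to $0$ along escaping sequences. The open sets
\[
O_j=\{a\ne0\mid\norm{a-\omega_j}+2^{-c(j)}<2\kappa(a)\}
\]
cover $A_{\le1}\setminus\{0\}$. Let $(\varphi_j)$ be a locally finite partition of unity subordinate to this cover, and put $\theta(a)=\sum_j\varphi_j(a)b_j$ and $\theta(0)=0$.

Let $(a_n)$ be an escaping sequence of nonzero contractions. For any choice of $j_n$ with $a_n\in O_{j_n}$, we have $a_n\approx\omega_{j_n}$ and $c(j_n)\to\infty$, so $(a_n)\tr(b_{j_n})$ by \eqref{eq:dense}. By Lemma~\ref{lem:rules}(4), the diameter of $\{b_j\mid a_n\in O_j\}$ tends to $0$. Hence $(a_n)\tr(\theta(a_n))$. The map $\theta$ is continuous away from $0$ by construction, and at $0$ by Lemma~\ref{lem:rules}(1). Extend it by $\theta(a)=\norm a\theta(a/\norm a)$ for $\norm a>1$. By Lemma~\ref{lem:rules}(3), the result is a germ.
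\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $\theta$ be a germ of $\Phi$. By Proposition~\ref{prop:induced}, the projection $p=\Phi_\theta(1)\le\Phi(1)$ satisfies (i)--(iii), and $\Phi_p=\Phi_\theta$ has a strictly continuous lifting.

Suppose that $q\le\Phi(1)$ also satisfies (i)--(iii). By Lemma~\ref{lem:kernel}, the zero map is a germ of $\Phi_{1-q}$, so $\theta$ is a germ of $\Phi_q$. As $\Phi_q$ is Borel, Proposition~\ref{prop:induced}(4) gives $\Phi_q=\Phi_\theta$. Evaluating at $1$ gives $q=p$.
\end{proof}

\section{Trivial \texorpdfstring{$^*$}{*}-homomorphisms}\label{S.Trivial}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
The implications (3)$\Rightarrow$(2)$\Rightarrow$(1) were seen in Proposition~\ref{prop:induced}(1). The last sentence follows from Lemma~\ref{lem:rules} and Proposition~\ref{prop:induced}(2) and (4). Under $\OCA$, the implication (1)$\Rightarrow$(3) follows from Theorem~\ref{thm:germ} and Proposition~\ref{prop:induced}(4).

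To remove $\OCA$, fix codes for $A$, $B$ and the Borel set $\Gamma_\Phi$. That this set is the graph of a $^*$-homomorphism is a $\mathbf\Pi^1_2$ statement: totality is $\mathbf\Pi^1_2$, and the remaining conditions are $\mathbf\Pi^1_1$. By Shoenfield's theorem it stays true in a forcing extension satisfying $\OCA$, and such an extension exists \cite{To}. There, $\Phi=\Phi_\theta$ for some $\theta$.

Code $\theta$ by its values on a countable dense set. The assertion that the code defines a tail morphism is $\mathbf\Pi^1_1$. So is the assertion that $\Phi=\Phi_\theta$: it says that $(x,y)\in\Gamma_\Phi$ whenever the contractions $x$ and $y$ equal the sum and the image of an admissible sequence, modulo $A$ and $B$. Thus (3) is $\mathbf\Sigma^1_2$, and it holds in the ground model.
\end{proof}

\begin{corollary}\label{cor:iso}
Assume $\OCA$, and let $A$ and $B$ be separable and nonunital. A $^*$-homomorphism $\Q(A)\to\Q(B)$ is Borel if it is an isomorphism or if $A$ is stable. Moreover, $\Q(A)\cong\Q(B)$ if and only if there are tail morphisms $\theta\colon A\to B$ and $\eta\colon B\to A$ such that $\theta^\perp$ and $\eta^\perp$ are mutually inverse.
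\end{corollary}
\begin{proof}
Let $p$ be given by Theorem~\ref{thm:A}. If $A$ is stable, then $\Q(A)$ has no proper nonmeagre ideals \cite[Proposition~4.8]{VY}, so $\Phi=\Phi_p$. If $\Phi$ is an isomorphism, then $p$ is central and $\ker\Phi_{1-p}=\Phi^{-1}(p)\Q(A)$. Nonmeagre ideals are essential \cite[Proposition~4.3]{VY}, so $p=1$.

Directly from Definition~\ref{def:germ}, $\eta\circ\theta$ is a germ of $\Phi_\eta\circ\Phi_\theta$. The latter has a continuous lifting, and so equals $\Phi_{\eta\circ\theta}$. Also $\Phi_{\mathrm{id}}=\mathrm{id}$. The last assertion now follows from Theorem~\ref{thm:B}.
\end{proof}

For Theorem~\ref{thm:C} we need two results on a nuclear \cstar-algebra $D$.
\begin{itemize}
\item (Roydor \cite[Theorem~A and \S2.2]{Ro}.) For every $\delta>0$ there is $\eps>0$, independent of $D$, with the following property. Suppose $\varphi\colon D\to\mathcal B(H)$ sends contractions to contractions, and preserves sums, products, adjoints and multiplication by scalars of modulus at most $1$, up to $\eps$ on $D_{\le1}$. Then $\varphi$ is within $\delta$ of a $^*$-homomorphism on $D_{\le1}$.
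\item (Haagerup \cite[Theorem~3.1]{Ha}.) If $D$ is unital, it has an approximate diagonal consisting of convex combinations $\sum_i\mu_ia_i^*\otimes a_i$ with $\norm{a_i}\le1$.
\end{itemize}
The second result has a standard consequence. If $\varphi,\psi\colon D\to\mathcal B(H)$ are $^*$-homomorphisms with $\norm{\varphi-\psi}\le\delta<1/2$, then $\varphi=\Ad(u)\circ\psi$ for a unitary $u$ with $\norm{u-1}\le4\delta$. Indeed, after unitising, a weak cluster point of $\sum_i\mu_i\varphi(a_i^*)\psi(a_i)$ is an intertwiner within $2\delta$ of $1$, and $u$ is its polar part.

\begin{proof}[Proof of Theorem~\ref{thm:C}]
By Theorem~\ref{thm:B} we may assume that $\Phi=\Phi_\theta$, where $\theta\colon A\to\mathcal K(H)$ is a tail morphism. Let $M_k=\{x\in\M(A)\mid e_kx=xe_k=0\}$ and $A_k=A\cap M_k$. The algebra $A_k$ is hereditary in $A$, hence nuclear.

Every bounded sequence with $a_k\in A_k$ is escaping. So the restrictions $\theta\rs A_k$, multiplied by suitable scalars tending to $1$, satisfy Roydor's hypothesis with errors tending to $0$. We obtain $k_0<k_1<\cdots$ and $^*$-homomorphisms $\psi_j\colon A_{k_j}\to\mathcal B(H)$ within $2^{-j-3}$ of $\theta$ on the unit ball. The $^*$-homomorphism $\pi\psi_j$ has norm less than $1$, so $\psi_j$ takes values in $\mathcal K(H)$.

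There are unitaries $u_j$ with $\norm{u_j-1}\le2^{-j}$ and $\psi_j=\Ad(u_j)\circ\psi_{j+1}$ on $A_{k_{j+1}}$. Let $u=\lim_ju_0\cdots u_j$ and $\psi=\Ad(u^*)\circ\psi_0$. On $A_{k_j}$ we have $\psi=\Ad(u^*u_0\cdots u_{j-1})\circ\psi_j$. Therefore
\begin{equation}\label{eq:psi}
\lim_j\sup\{\norm{\psi(a)-\theta(a)}\mid a\in A_{k_j},\ \norm a\le1\}=0.
\end{equation}
As $A_{k_0}$ is an ideal in $M_{k_0}$, the map $\psi$ extends canonically to a $^*$-homomorphism $M_{k_0}\to\mathcal B(H)$ with the same essential subspace.

Let $x\in M_{k_0}$ have norm at most $1/2$. Take $z_j=t_jxt_j-t_{j+1}xt_{j+1}$ as in (a) of the proof of Proposition~\ref{prop:induced}, with $l_0>k_0$. Then $\sum_j\psi(z_j)$ converges strongly to $\psi(t_0xt_0)$, which differs from $\psi(x)$ by a compact operator. By \eqref{eq:telescope} and \eqref{eq:psi}, the series $\sum_j(\psi(z_j)-\theta(z_j))$ of compact operators converges in norm. Hence $\psi(x)$ lifts $\Phi_\theta(\pi(x))$. Finally, $M_{k_0}$ contains $\overline{a\M(A)a}$ for $a=1-e_{k_0+1}$. The assertions under $\OCA$ follow from Theorem~\ref{thm:A} and Corollary~\ref{cor:iso}.
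\end{proof}

Two features of the commutative theory are not covered here. The first is the passage to finite powers of remainders. For this, \cite[\S5]{VY} proposes to show that maps into tensor products of coronas are piecewise elementary, but that notion will have to be relaxed.

\begin{remark}
Let $v_1,v_2\in\Q(H)$ be isometries with $v_1v_1^*+v_2v_2^*=1$, and let $E_{ij}=v_iv_j^*$. Define a unital $^*$-homomorphism $\Phi\colon\Q(H)\to\Q(H)\otimes\Q(H)$ by $\Phi(a)=\sum_{i,j}v_i^*av_j\otimes E_{ij}$. Its range contains $\Q(H)\otimes1$, and $\Phi(E_{ij})=1\otimes E_{ij}$. Let $p_1,p_2$ be nonzero projections. The compression of $\Phi$ by $p_1\otimes p_2$ is not of the form $p_1\otimes\Psi$, because $p_1$ is not minimal. Nor is it of the form $\Psi\otimes p_2$ for a $^*$-homomorphism $\Psi$, because the $\Psi(E_{ij})$ would be multiples of $p_1$ and would give a character of $M_2$. So $\Phi$ is not piecewise elementary.
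\end{remark}

The second concerns the size of the kernel. For endomorphisms of $\cP(\N)/\mathrm{Fin}$, the axioms $\OCA$ and $\MA$ give a kernel which meets every uncountable almost disjoint family \cite{FaAQ}. We do not know whether Martin's Axiom is needed for this.

\begin{question}
Assume $\OCA$, and let $\Phi$ and $p$ be as in Theorem~\ref{thm:A}. Must every uncountable almost disjoint family contain a set $T$ with $\pi(\sum_{n\in T}(e_n-e_{n-1}))\in\ker\Phi_{1-p}$?
\end{question}

\end{document}
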